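\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\bfx}{{\mathbf x}}
\newcommand{\bfn}{{\mathbf n}}
\newcommand{\bfm}{{\mathbf m}}
\newcommand{\bfk}{{\mathbf k}}
\newcommand{\bfa}{{\mathbf a}}
\newcommand{\bfb}{{\mathbf b}}
\newcommand{\bfc}{{\mathbf c}}
\newcommand{\bfs}{{\mathbf s}}
\newcommand{\bfu}{{\mathbf u}}
\newcommand{\bfv}{{\mathbf v}}
\newcommand{\bfz}{{\mathbf z}}

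\begin{document}
\title[Differential algebraicity and integer points]{Differential algebraicity, integer points, and theta functions: the Bell--Chen conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an algebraic set $V\subseteq\C^d$, let $F_V$ be the sum of the monomials $x_1^{n_1}\cdots x_d^{n_d}$ over the points of $V$ with nonnegative integer coordinates. Bell and Chen conjectured that $F_V$ is differentially algebraic only if it is rational. We disprove this conjecture and find all the counterexamples of dimension one. If $V$ is a curve, then $F_V$ is differentially algebraic if and only if each component with infinitely many such points is a line, or a parabola on which no coordinate has degree one. We also give counterexamples of every positive dimension, and we show that within a class of polynomial graphs of arbitrary dimension the counterexamples are exactly the quadratic ones.
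\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the differential equations satisfied by the generating function of the integer points on a variety. Write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. For $\bfx=(x_1,\ldots,x_d)$ and $\bfn\in\Z^d$, put $\bfx^\bfn=x_1^{n_1}\cdots x_d^{n_d}$ and $\Vert\bfn\Vert=|n_1|+\cdots+|n_d|$. A series $F\in\C[[\bfx]]$ is \emph{differentially algebraic}, or \emph{D-algebraic}, if $F$ and its partial derivatives of all orders generate a field of finite transcendence degree over $\C(\bfx)$. Every D-finite series has this property. To an algebraic set $V\subseteq\C^d$ we attach the series
$$F_V(\bfx)=\sum_{\bfn\in V\cap\N_0^d}\bfx^\bfn.$$

Extending a univariate theorem of van der Poorten and Shparlinski \cite{vdPS96}, Bell and Chen \cite{BC17} proved that a D-finite series whose coefficients lie in a finite set is rational. The hypothesis on the coefficients was later relaxed to conditions on heights and denominators \cite{BNZ20,BCNZ}. In particular, $F_V$ is D-finite only when it is rational. Bell and Chen proposed that nonlinear differential equations produce no further examples.

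\begin{conjecture}[Bell--Chen \cite{BC17}]
For every algebraic variety $V$, the series $F_V$ is D-algebraic if and only if it is rational.
\end{conjecture}

A typical piece of evidence is the parabola $Y=X^2$. If $\sum_{n\ge0}x^ny^{n^2}$ were D-algebraic, then so would be $\sum 2^{n^2}x^n$, contradicting Maillet's bound \cite{Mai03} on the coefficients of such a series. Other parabolas behave differently. All the integer points of $(X-Y)^2=X+Y$ have nonnegative coordinates, and their generating function is
\begin{equation}\label{eq:ramanujan}
\sum_{m\in\Z}x^{m(m+1)/2}\,y^{m(m-1)/2}.
\end{equation}
This is Ramanujan's form of the Jacobi theta function. It is not rational, and it is D-algebraic for classical reasons, so the conjecture is false. Most of our work goes into showing that, for curves, theta functions account for every failure.

By a \emph{parabola} in $\C^d$ we mean the image of a map $m\mapsto\bfa m^2+\bfb m+\bfc$ with $\bfa$ and $\bfb$ linearly independent. We call it \emph{two-sided} if no coordinate of this map has degree exactly one in $m$. This does not depend on the parametrization, which is unique up to an affine change of $m$. Our main result is the following.

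\begin{theorem}\label{thm:main}
Let $V\subseteq\C^d$ be an algebraic set of dimension at most one, and let $C_1,\ldots,C_s$ be those irreducible components of $V$ that contain infinitely many points of $\N_0^d$. Then:
\begin{itemize}
\item[(a)] $F_V$ is D-algebraic if and only if every $C_j$ is a line or a two-sided parabola;
\item[(b)] $F_V$ is rational if and only if every $C_j$ is a line.
\end{itemize}
\end{theorem}

For plane curves, part (b) is due to Bell and Chen \cite{BC17}. Part (a) gives a complete answer in two variables.

\begin{corollary}\label{cor:plane}
Let $P\in\C[X,Y]$ be irreducible with infinitely many zeros in $\N_0^2$, and let $V$ be its zero set. Then $F_V$ is D-algebraic and irrational if and only if $P$ has degree two and its quadratic part is a scalar multiple of $(aX-bY)^2$ with $a,b\in\N$. In particular, \eqref{eq:ramanujan} is a counterexample to the Bell--Chen conjecture.
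\end{corollary}

\begin{remark}
The curves $Y=X^2$ and $(X-Y)^2=X+Y$ are linearly equivalent over $\Q$, so the answer depends on the position of the curve. It is also not enough for both ends of the curve to lie in the positive quadrant. For instance, the curve $(X-Y)^4=X+Y$ has this property, but its series is not D-algebraic.
\end{remark}

In higher dimension there is no general description of the integer points, and we do not classify all $V$ for which $F_V$ is D-algebraic. We do obtain a sharp statement for a class of polynomial graphs. The \emph{leading form} of a polynomial is its homogeneous part of highest degree.

\begin{theorem}\label{thm:graph}
Let $g\in\N$ and $\varphi=(\varphi_1,\ldots,\varphi_d)\in\Q[m_1,\ldots,m_g]^d$, and put $h=\varphi_1+\cdots+\varphi_d$. Assume that:
\begin{itemize}
\item[(i)] each $m_j$ is a $\Q$-linear combination of $1,\varphi_1,\ldots,\varphi_d$;
\item[(ii)] each $\varphi_i$ is nonnegative outside a bounded subset of $\R^g$;
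\item[(iii)] the leading form of $h$ is positive definite.
\end{itemize}
Suppose that the variety $V=\varphi(\C^g)$ has a point in $\Z^d$. Then $V\cap\N_0^d$ is Zariski dense in $V$ and $F_V$ is irrational. Moreover, $F_V$ is D-algebraic if and only if $\deg h=2$.
\end{theorem}

\begin{corollary}\label{cor:alldim}
For $1\le g<d$ there is a smooth irreducible variety $V\subset\C^d$ of dimension $g$ such that $V\cap\N_0^d$ is Zariski dense in $V$ and $F_V$ is D-algebraic and irrational.
\end{corollary}

The delicate case of Theorem~\ref{thm:main} is represented by the series $\sum_{m\in\Z}z^my^{m^4}$. Its coefficients as a series in $y$ grow slowly, and it is not a power series in $z$, so bounds of Maillet's type do not apply directly. We evaluate such a series at points where the dominant terms are those with $m$ near a large integer, and we twist by a root of unity $\zeta$. In the limit we obtain the series $\sum_k\zeta^{k^4}q^{k^2}$. Each of these is D-algebraic, but the construction gives a single differential equation valid for all $\zeta$. We can then replace $\zeta$ by an indeterminate, and this leads to a contradiction. Specializing at roots of unity under one fixed differential equation, and concluding by Zariski density, is a technique used for D-finite series by Bell, Chen, Nguyen, and Zannier \cite{BCNZ}.

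In \S\ref{sec:prelim} we deduce the corollaries and collect the lemmas we need. The limit argument and the proof of Theorem~\ref{thm:main} are in \S\ref{sec:main}, and Theorem~\ref{thm:graph} is proved in \S\ref{sec:graph}.

\section{Preliminary results and proof of the corollaries}\label{sec:prelim}

\begin{proof}[Proof of Corollary~\ref{cor:plane} assuming Theorem~\ref{thm:main}]
By the theorem, $F_V$ is D-algebraic and irrational exactly when $V$ is a two-sided parabola. The irreducible curve $V$ is a parabola if and only if $P$ has degree two and its quadratic part is the square of a linear form. This form vanishes on the vector $\bfa$ of the parametrization. Since $V$ has infinitely many points in $\N_0^2$, it is defined over $\Q$ and $\bfa$ is proportional to a vector in $\N_0^2$. A plane parabola has no constant coordinate, so it is two-sided if and only if both entries of $\bfa$ are nonzero. Finally, putting $m=X-Y$ in $(X-Y)^2=X+Y$ gives \eqref{eq:ramanujan}.
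\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alldim} assuming Theorem~\ref{thm:graph}]
Put $T=\sum_{j=1}^gm_j(m_j+1)/2$ and take $\varphi=(T,T-m_1,\ldots,T-m_g,0,\ldots,0)$. Conditions (i)--(iii) hold, $V$ is isomorphic to $\C^g$, and $V$ contains the origin.
\end{proof}

We work in the ring $\cR=\C[[\bfx]][(x_1\cdots x_d)^{-1}]$, to which the definition of D-algebraicity extends unchanged. Let $\theta_i=x_i\,\partial/\partial x_i$ and $\theta=(\theta_1,\ldots,\theta_d)$. For a polynomial $\omega$ in $d$ variables we have
$$\omega(\theta)\sum f(\bfn)\bfx^\bfn=\sum\omega(\bfn)f(\bfn)\bfx^\bfn.$$
Thus $F\in\cR$ is D-algebraic if and only if the series $\omega(\theta)F$, as $\omega$ varies, generate a field of finite transcendence degree over $\C$. The D-algebraic elements form a subring of $\cR$ that is stable under the $\theta_i$ and contains the rational elements. In particular, finitely many terms of a series can always be ignored. The \emph{support} of a series is the set of exponents with nonzero coefficient.

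\begin{lemma}\label{lem:uniform}
Let $F\in\cR$ be nonzero and D-algebraic. There exist $r,D\in\N$ with the following property. For every affine function $\lambda:\C^d\to\C$, there is a nonzero homogeneous $\Phi\in\C[Y_0,\ldots,Y_r]$ of degree $D$ such that
$$\Phi\bigl(F,\lambda(\theta)F,\ldots,\lambda(\theta)^rF\bigr)=0.$$
\end{lemma}

\begin{proof}
Let $L$ be the field generated over $\C$ by the series $\omega(\theta)F$, and let $r-1$ be its transcendence degree. Take indeterminates $\bfu=(u_0,\ldots,u_d)$ and put
$$F_j(\bfu)=(u_0+u_1\theta_1+\cdots+u_d\theta_d)^jF\in L[\bfu].$$
The elements $F_1/F_0,\ldots,F_r/F_0$ of $L(\bfu)$ are algebraically dependent over $\C(\bfu)$. Hence $F_0,\ldots,F_r$ satisfy a nontrivial homogeneous relation of some degree $D$ with coefficients in $\C[\bfu]$. For $\bfu$ in a nonempty Zariski open subset of $\C^{d+1}$, the monomials of degree $D$ in $F_0(\bfu),\ldots,F_r(\bfu)$ are therefore linearly dependent over $\C$. The coefficient of any $\bfx^\bfn$ in one of these monomials is a polynomial in $\bfu$, and linear dependence amounts to the vanishing of minors formed from these coefficients. So it holds for all $\bfu\in\C^{d+1}$.
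\end{proof}

The next lemma rests on Hurwitz's recursion \cite{Hur89} for the coefficients of a D-algebraic series. The degree bound in its proof is an analogue of the estimates of Maillet \cite{Mai03} and of Sibuya and Sperber \cite{SS81}.

\begin{lemma}\label{lem:linear}
Let $M$ be a countable set, and let $Q:M\to\N_0$, $P:M\to\Z$, and $p:M\to\R_{\ge0}$ be functions. Assume that $Q$ has finite fibers and that $\sum_mp(m)q^{Q(m)}$ converges for $0<q<1$. Put
$$H_j(q,y)=\sum_{m\in M}p(m)Q(m)^jq^{Q(m)}y^{P(m)}.$$
Suppose that there is a nonzero $\Phi\in\C[Y_0,\ldots,Y_r]$ such that
$$\Phi\bigl(H_0(q,\zeta),\ldots,H_r(q,\zeta)\bigr)=0$$
for all $q\in(0,1)$ and all roots of unity $\zeta$. Then there is a constant $c$ such that $P(m)\le c\,(1+Q(m))$ whenever $p(m)\ne0$.
\end{lemma}

\begin{proof}
View $H=H_0=\sum_nc_n(y)q^n$ as an element of $\C[y^{\pm1}][[q]]$. With $\delta=q\,\partial/\partial q$ we have $H_j=\delta^jH$, and we abbreviate $\Phi(H,\delta H,\ldots,\delta^rH)$ to $\Phi[H]$. The coefficient of each power of $q$ in $\Phi[H]$ is a Laurent polynomial that vanishes at every root of unity. Hence $\Phi[H]=0$.

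Replace $\Phi$ by a nonzero polynomial of least total degree with $\Phi[H]=0$, and put $\Phi_j=\partial\Phi/\partial Y_j$. The series $\Phi_j[H]$ are not all zero. Let $v$ be the least of their orders in $q$, let $a_j\in\C[y^{\pm1}]$ be the coefficient of $q^v$ in $\Phi_j[H]$, and put $A(n)=\sum_ja_jn^j$. Choose $N\ge v+2$ such that $A(n)\neq0$ for all integers $n\ge N$.

Write $H=B+T$ with $B=\sum_{n<N}c_nq^n$. Taylor's formula expresses $\Phi[B+T]$ as a polynomial in $T,\delta T,\ldots,\delta^rT$ with coefficients in $\C[y^{\pm1}][q]$. Let $E$ bound the absolute values of the exponents of $y$ in these finitely many coefficients. The coefficient of the linear term $\delta^jT$ is $\Phi_j[B]$, which is congruent to $\Phi_j[H]$ modulo $q^N$.

Now let $n\ge N$ and extract the coefficient of $q^{n+v}$. We find that $A(n)c_n$ is a sum of terms $\gamma\,c_{n_1}\cdots c_{n_\ell}$, where $\gamma\in\C[y^{\pm1}]$ has degree at most $E$, every $n_i$ is at least $N$, and one of the following holds:
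$$\ell=0;\qquad \ell=1\ \text{and}\ n_1<n;\qquad \ell\ge2\ \text{and}\ n_1+\cdots+n_\ell\le n+v.$$
Here the degree of a Laurent polynomial is its largest exponent. In the last case too, every $n_i$ is less than $n$, because $N>v$.

We claim that $\deg c_n\le2E(n-v-1)$ for $n\ge N$. We have $\deg A(n)\ge-E$, and in each of the three cases
$$1+\sum_{i=1}^\ell(n_i-v-1)\le n-v-1.$$
So the claim follows by induction on $n$. Since $p$ is nonnegative, there is no cancellation in $c_n$, and $P(m)\le\deg c_{Q(m)}$ whenever $p(m)\neq0$.
\end{proof}

The following is a multivariate form of a special case of the gap theorem of Lipshitz and Rubel \cite{LR86}. We give a direct proof.

\begin{lemma}\label{lem:sparse}
Let $F\in\C[[\bfx]]$ have infinite support. Suppose that the number of $\bfn$ in the support with $X\le\Vert\bfn\Vert\le2X$ is bounded independently of $X$. Then $F$ is not D-algebraic.
\end{lemma}

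\begin{proof}
We may assume that $F$ has no constant term. Let $\lambda$ be a linear form whose coefficients are positive and linearly independent over $\Q$. Call $\lambda(\bfn)$ the weight of $\bfx^\bfn$, and let $\delta$ be the derivation $\lambda(\theta)$. Let $\mu_1<\mu_2<\cdots$ be the weights that occur in $F$. By hypothesis there is $b\in\N$ with $\mu_{j+b}\ge2\mu_j$ for all $j$. The least weight that occurs in
$$G_j=(\delta-\mu_1)\cdots(\delta-\mu_{j-1})F$$
is $\mu_j$. The subset sums of $\mu_b,\mu_{2b},\ldots,\mu_{kb}$ are distinct. Hence the $2^k$ products over subsets of $\{G_b,G_{2b},\ldots,G_{kb}\}$ are linearly independent over $\C$.

Suppose that $F$ is D-algebraic, and let $r$ be least such that $F,\delta F,\ldots,\delta^rF$ are algebraically dependent over $\C$. Differentiating a relation of least degree in $\delta^rF$ gives a nonzero $B\in\C[F,\ldots,\delta^rF]$ such that $B\,\delta^{r+1}F$ lies in the same ring. So the algebra $\C[F,\ldots,\delta^rF,1/B]$ is stable under $\delta$, and $\delta$ raises the degree in these $r+2$ generators by at most a constant. The products above then have degree $O(k^2)$, so they span a space of dimension $O(k^{2r+4})$. This is a contradiction for large $k$.
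\end{proof}

\begin{lemma}\label{lem:isolated}
Let $F\in\C[[\bfx]]$. Suppose that for every $R$, infinitely many points of the support of $F$ are at distance greater than $R$ from all its other points. Then $F$ is not rational.
\end{lemma}

\begin{proof}
Let $B$ be a nonzero polynomial, let $\bfx^\bfk$ be a monomial of $B$, and let $R$ be the diameter of the support of $B$. For each of the infinitely many points $\bfn$ given by the hypothesis, $\bfx^{\bfn+\bfk}$ occurs in $BF$. So $BF$ is not a polynomial.
\end{proof}

The differential algebraicity of theta functions is classical; see \cite{BZ03} for the exact transcendence degree in the case of Siegel modular forms. We prove the version that we need.

\begin{lemma}\label{lem:theta}
Let $\varphi:\Z^g\to\Z^d$ be given by polynomials of degree at most two. Suppose that $\varphi(\bfm)\in\N_0^d$ for all but finitely many $\bfm$, and that the quadratic part of $\varphi_1+\cdots+\varphi_d$ is positive definite. Then $\sum_{\bfm\in\Z^g}\bfx^{\varphi(\bfm)}\in\cR$ is D-algebraic.
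\end{lemma}

\begin{proof}
For $\bfz\in\C^g$ and $\tau$ in the Siegel upper half-space, let
$$\Theta(\bfz,\tau)=\sum_{\bfm\in\Z^g}\exp\bigl(\pi i\,\bfm^T\tau\bfm+2\pi i\,\bfm\cdot\bfz\bigr).$$
We first show that the partial derivatives of $\Theta$ generate a field of finite transcendence degree over $\C$. Write $\partial_j=\partial/\partial z_j$. Call a meromorphic function $f$ \emph{$\partial_j$-algebraic} if $\C(f,\partial_jf,\partial_j^2f,\ldots)$ has finite transcendence degree.

Fix $j$ and put $U=\partial_j^2\log\Theta$. For fixed $\tau$, the functions $U,\partial_jU,\ldots,\partial_j^gU$ are meromorphic on the torus $\C^g/(\Z^g+\tau\Z^g)$. Any $g+1$ meromorphic functions on a compact connected complex manifold of dimension $g$ are algebraically dependent \cite{Sie55}. Let $W_D$ be the Wronskian, with respect to $\partial_j$, of the monomials of degree at most $D$ in these functions. Then for each $\tau$ some $W_D$ vanishes identically in $\bfz$. By Baire's theorem and analytic continuation, some $W_D$ vanishes identically in $(\bfz,\tau)$. This is a nontrivial differential equation for $U$, because distinct monomials in a differential indeterminate and its derivatives are linearly independent over the constants. Hence $U$ is $\partial_j$-algebraic, and so is $\Theta$.

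If a field $K$ of meromorphic functions has transcendence basis $f_1,\ldots,f_n$, then every element of $\partial_kK$ is algebraic over $\C(f_1,\ldots,f_n,\partial_kf_1,\ldots,\partial_kf_n)$. It follows that $\partial_k$ preserves $\partial_j$-algebraicity. Let $K_j$ be the field generated by the derivatives of $\Theta$ with respect to $z_1,\ldots,z_j$. If $K_{j-1}$ has a finite transcendence basis, we may choose it among the derivatives of $\Theta$. Then $K_j$ is algebraic over the field generated by the iterated $\partial_j$-derivatives of this basis. By induction, $K_g$ has finite transcendence degree. By the heat equations, $K_g$ also contains all derivatives involving $\tau$.

Finally, put $x_k=e^{2\pi iw_k}$ with $\operatorname{Im}w_k>0$. The quadratic parts of the $\varphi_k$ are positive semidefinite and their sum is definite. So our series converges to $\bfx^{\varphi(0)}\Theta(\bfz,\tau)$, where $\bfz$ and $\tau$ are linear in $w_1,\ldots,w_d$. Algebraic relations among the derivatives of $\Theta$ persist under this substitution, and the lemma follows from the chain rule.
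\end{proof}

We end this section with an elementary observation. Let $P\in\Q[m_1,\ldots,m_g]$ and let $\Lambda\subset\Q^g$ have bounded denominators. By Taylor's formula there is $N\in\N$ such that
\begin{equation}\label{eq:periodic}
P(\bfk+\bfm)-P(\bfk)\in\ell\,\Z\qquad\text{for all }\ell\in\N,\ \bfk\in\Lambda,\ \bfm\in\ell N\Z^g.
\end{equation}
Call a nonempty subset of $\Q^g$ \emph{periodic} if it is a finite union of cosets of $\Z^g$. Let $\varphi$ be a polynomial map over $\Q$, and suppose that $\{\bfm\in\Q^g:\varphi(\bfm)\in\Z^d\}$ is nonempty and has bounded denominators. By \eqref{eq:periodic}, this set becomes periodic after we replace $\varphi(\bfm)$ by $\varphi(N\bfm)$ for a suitable $N\in\N$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We begin with the limit argument, in a form that also covers Theorem~\ref{thm:graph}. Let $|\cdot|$ be the Euclidean norm. For an even integer $e\ge2$, let $\cW_e$ be the space of real polynomials in $g$ variables that have degree at most $e$ and no constant or linear terms. Let $\cP_e$ be the set of $\psi\in\cW_e$ for which there is $c>0$ with
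$$\psi(\bfv)\ge c\,(|\bfv|^2+|\bfv|^e)\qquad\text{for all }\bfv\in\R^g.$$
Every monomial in $\cW_e$ is bounded in absolute value by $|\bfv|^2+|\bfv|^e$. Hence $\cP_e$ is open in $\cW_e$, and $c$ can be chosen uniformly near each point of $\cP_e$.

\begin{proposition}\label{prop:limit}
Let $\Lambda\subset\Q^g$ be periodic. Let $\varphi\in\Q[m_1,\ldots,m_g]^d$ map $\Lambda$ to $\Z^d$ with finite fibers, and assume that $\varphi(\bfm)\in\N_0^d$ for all but finitely many $\bfm\in\Lambda$. Let $p$ be a nonzero real polynomial that is nonnegative on $\Lambda$. Suppose that
$$F=\sum_{\bfm\in\Lambda}p(\bfm)\bfx^{\varphi(\bfm)}$$
is D-algebraic. Let $\bfb\in\Z^g$ be a point at which the leading form of $p$ does not vanish. Suppose that for all large integers $t$ there are real affine functions $\lambda_t$ such that the polynomials
$$\psi_t(\bfv)=t^{-2}\lambda_t\bigl(\varphi(t\bfb+t\bfv)\bigr)$$
lie in $\cW_e$ and converge to some $\psi\in\cP_e$ with rational coefficients. Then, for some constant $c$, the polynomial $h=\varphi_1+\cdots+\varphi_d$ satisfies
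$$h(\bfk)\le c\,(1+|\bfk|^2)\qquad\text{for all }\bfk\in\Lambda.$$
\end{proposition}

\begin{proof}
Put $E_t(\bfk)=\lambda_t(\varphi(t\bfb+\bfk))=t^2\psi_t(\bfk/t)$, and let $Q$ be the quadratic part of $\psi$. There is $c_1>0$ such that, for all large $t$ and all $\bfk\in\R^g$,
\begin{equation}\label{eq:gauss}
E_t(\bfk)\ge c_1|\bfk|^2.
\end{equation}
For each fixed $\bfk$ we have $E_t(\bfk)\to Q(\bfk)$. So $Q$ is positive definite, and it has rational coefficients. After multiplying every $\lambda_t$ by the same positive integer, we may assume that $Q(\Lambda)\subseteq\N_0$.

The series $F$ is nonzero. Let $r$ and $D$ be as in Lemma~\ref{lem:uniform}. Let $\Phi_t$ be the polynomial that the lemma gives for $\lambda_t$, scaled so that its largest coefficient has modulus one. From now on $t$ runs through a subsequence of the factorials along which $\Phi_t$ converges. The limit $\Phi$ is nonzero.

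Having chosen $\Phi$, fix $q\in(0,1)$ and a root of unity $\zeta$. Write $\lambda_t(\bfn)=u_0+u_1n_1+\cdots+u_dn_d$, and consider the point with coordinates $x_i=\zeta q^{u_i}$. At this point
$$\bfx^\bfn=q^{-u_0}\,q^{\lambda_t(\bfn)}\,\zeta^{n_1+\cdots+n_d}.$$
Since $\Lambda+t\bfb=\Lambda$, the value of $\lambda_t(\theta)^jF$ there is $q^{-u_0}p(t\bfb)S_{t,j}$, where
$$S_{t,j}=\sum_{\bfk\in\Lambda}\frac{p(t\bfb+\bfk)}{p(t\bfb)}\,E_t(\bfk)^j\,q^{E_t(\bfk)}\,\zeta^{h(t\bfb+\bfk)}.$$
By the choice of $\bfb$, the quotient $p(t\bfb+\bfk)/p(t\bfb)$ tends to $1$ for each $\bfk$, and it is $O((1+|\bfk|)^{\deg p})$ uniformly for large $t$. Together with \eqref{eq:gauss}, this shows that the general term of $S_{t,j}$ is
$$O\bigl((1+|\bfk|)^{\deg p}\,q^{c_1|\bfk|^2/2}\bigr)$$
uniformly for large $t$. In particular the series converge absolutely, so we may evaluate the formal identity of Lemma~\ref{lem:uniform} at our point. As $\Phi_t$ is homogeneous, we obtain
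$$\Phi_t(S_{t,0},\ldots,S_{t,r})=0.$$

By \eqref{eq:periodic}, we have $\zeta^{h(t\bfb+\bfk)}=\zeta^{h(\bfk)}$ for all $\bfk\in\Lambda$ once the factorial $t$ is large. Dominated convergence now gives
$$S_{t,j}\longrightarrow H_j(q,\zeta):=\sum_{\bfk\in\Lambda}Q(\bfk)^jq^{Q(\bfk)}\zeta^{h(\bfk)}.$$
Therefore $\Phi(H_0(q,\zeta),\ldots,H_r(q,\zeta))=0$. The polynomial $\Phi$ depends on neither $q$ nor $\zeta$, so Lemma~\ref{lem:linear} applies. It bounds $h(\bfk)$ above by a constant multiple of $1+Q(\bfk)$.
\end{proof}

We now fix notation for the proof of the theorem. The series $F_V$ differs from $F_{C_1}+\cdots+F_{C_s}$ by a polynomial. Each $C_j$ is the Zariski closure of a set of rational points, so it is defined over $\Q$. Let $C$ be one of these curves. Choose a polynomial $\omega$ with rational coefficients that vanishes on the other $C_j$ but not on all of $C$, and put
\begin{equation}\label{eq:G}
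G=\sum_{\bfn\in C\cap\N_0^d}\omega(\bfn)^2\bfx^\bfn.
\end{equation}
The support of $G$ consists of all but finitely many points of $C\cap\N_0^d$. Also, $G$ differs from $\omega(\theta)^2F_V$ by a polynomial. Hence $G$ is D-algebraic if $F_V$ is, and $G$ is rational if $F_V$ is.

Siegel's theorem (\cite{Sie29}; see \cite[\S7.3]{BG06}) states that an irreducible affine curve with infinitely many integer points has genus zero and at most two places at infinity. Since $C$ has smooth rational points, its smooth projective model is isomorphic to $\bP^1$ over $\Q$.

\begin{lemma}\label{lem:twoplaces}
If $C$ has two places at infinity, then $G$ is not D-algebraic.
\end{lemma}

\begin{proof}
Both places are defined over a field $K\subset\C$ with $[K:\Q]\le2$. Moving them to $0$ and $\infty$, we obtain a birational parametrization of $C$ by Laurent polynomials $\varphi_1,\ldots,\varphi_d\in K[u^{\pm1}]$. Some $\varphi_i$ has a pole at $\infty$, and some $\varphi_k$ has a pole at $0$. All but finitely many $\bfn\in C\cap\Z^d$ have the form $\varphi(u)$ with $u\in K^\times$.

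The equations $\varphi_i(u)=n_i$ and $\varphi_k(u)=n_k$ show that $Nu$ and $N/u$ are algebraic integers, for some $N\in\N$ independent of $\bfn$. So there are only finitely many possibilities for the fractional ideal generated by $u$. Infinitely many $u$ occur, so $K$ is real quadratic. Thus $u=\gamma\eta^j$, where $\eta>1$ is the fundamental unit, $j\in\Z$, and $\gamma$ lies in a finite set.

For some $a,b\in\N$ we have $\Vert\varphi(u)\Vert\asymp|u|^a$ as $u\to\infty$ and $\Vert\varphi(u)\Vert\asymp|u|^{-b}$ as $u\to0$. Hence each range $X\le\Vert\bfn\Vert\le2X$ contains a bounded number of integer points of $C$, and Lemma~\ref{lem:sparse} applies.
\end{proof}

Suppose instead that $C$ has one place at infinity. This place is rational, so $C$ has a birational parametrization $\varphi\in\Q[m]^d$. All but finitely many rational points of $C$ equal $\varphi(m)$ for a unique $m\in\Q$. The set $\Lambda=\{m\in\Q:\varphi(m)\in\Z^d\}$ has bounded denominators by the rational root theorem, so after rescaling $m$ we may assume that it is periodic.

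Each $\varphi_i$ has constant sign near $+\infty$ and near $-\infty$. Replacing $m$ by $-m$ if necessary, we may therefore assume that $\{m\in\Lambda:\varphi(m)\in\N_0^d\}$ agrees, up to finitely many elements, with one of the sets
$$M=\Lambda\cap[0,\infty)\qquad\text{or}\qquad M=\Lambda.$$
Put $p=(\omega\circ\varphi)^2$, which is a nonzero polynomial. Up to Laurent polynomials we then have
\begin{equation}\label{eq:param}
F_C=\sum_{m\in M}\bfx^{\varphi(m)}\qquad\text{and}\qquad G=\sum_{m\in M}p(m)\bfx^{\varphi(m)}.
\end{equation}

\begin{lemma}\label{lem:oneplace}
If $C$ has one place at infinity and $G$ is D-algebraic, then $C$ is a line or a two-sided parabola.
\end{lemma}

\begin{proof}
We replace $G$ by the second sum in \eqref{eq:param} and assume that $C$ is not a line. Put $h=\varphi_1+\cdots+\varphi_d$ and $e=\deg h$. Every nonzero $\varphi_i$ has positive leading coefficient. So $e=\max_i\deg\varphi_i$, and the leading coefficient $\alpha$ of $h$ is positive.

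Since $C$ is not a line, the $\Q$-span of $1,\varphi_1,\ldots,\varphi_d$ has dimension at least three. It therefore contains a polynomial $R$ whose degree $f$ satisfies $0<f<e$. We may assume that $R$ has positive leading coefficient and that $R=\rho\circ\varphi$, where
$$\rho(\bfn)=u_0+u_1n_1+\cdots+u_dn_d$$
has integer coefficients.

Suppose first that $M\ne\Lambda$ or that $f$ is even. Then $R(m)\to+\infty$ as $|m|\to\infty$ in $M$, and by increasing $u_0$ we may assume that $R(M)\subseteq\N_0$. Let $0<q<1$ and let $\zeta$ be a root of unity. At the point $x_i=\zeta q^{u_i}$, the series $\rho(\theta)^jG$ converges absolutely to
$$q^{-u_0}\sum_{m\in M}p(m)R(m)^jq^{R(m)}\zeta^{h(m)}.$$
Lemma~\ref{lem:uniform} with $\lambda=\rho$ thus provides the hypothesis of Lemma~\ref{lem:linear}, with $Q=R$ and $P=h$. We get $h(m)\le c\,(1+R(m))$ for all large $m\in M$, which contradicts $f<e$.

Hence $M=\Lambda$ and $f$ is odd. As $h$ is nonnegative near both $+\infty$ and $-\infty$, the degree $e$ is even. For large $t$, choose a real affine function $\lambda_t$ with
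$$\lambda_t(\varphi(m))=\frac{t^{2-e}}{\alpha}\left(h(m)-h(t)-\frac{h'(t)}{R'(t)}\bigl(R(m)-R(t)\bigr)\right).$$
The right side vanishes to order at least two at $m=t$. So $\psi_t(v)=t^{-2}\lambda_t(\varphi(t+tv))$ lies in $\cW_e$. As $t\to\infty$, it converges to
$$\psi(v)=(1+v)^e-1-\frac ef\bigl((1+v)^f-1\bigr).$$
We have
$$\psi'(v)=e\,(1+v)^{f-1}\bigl((1+v)^{e-f}-1\bigr).$$
Since $f-1$ is even and $e-f$ is odd, $\psi$ is strictly decreasing for $v<0$ and strictly increasing for $v>0$. Moreover $\psi(0)=0$, $\psi''(0)=e(e-f)>0$, and $\psi$ is monic of degree $e$. Therefore $\psi\in\cP_e$.

Proposition~\ref{prop:limit}, with $g=1$ and $\bfb=1$, now gives $e=2$. So $C$ is a parabola. Since $M=\Lambda$, no $\varphi_i$ has degree one, and $C$ is two-sided.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
If $F_V$ is D-algebraic, then every $C_j$ is a line or a two-sided parabola, by Siegel's theorem and Lemmas~\ref{lem:twoplaces} and~\ref{lem:oneplace}.

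For the converse it suffices to treat each $C=C_j$ separately. If $C$ is a line, then $C\cap\N_0^d=\{\bfc+k\bfa:k\in\N_0\}$ for some $\bfa,\bfc\in\N_0^d$. Thus $F_C=\bfx^\bfc/(1-\bfx^\bfa)$ is rational. If $C$ is a two-sided parabola, then each $\varphi_i$ is either a nonnegative constant or a quadratic with positive leading coefficient, so $M=\Lambda$. We split the first sum in \eqref{eq:param} according to the cosets of $\Z$ and apply Lemma~\ref{lem:theta} to each part.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
We have just seen that lines contribute rational functions. Suppose that $F_V$ is rational and that some $C=C_j$ is not a line. By part (a), we have $\varphi(m)=\bfa m^2+\bfb m+\bfc$ with $\bfa$ and $\bfb$ linearly independent. For distinct $m,m'\in\Lambda$,
$$\Vert\varphi(m)-\varphi(m')\Vert\gg|m-m'|\,(|m+m'|+1)\gg|m|.$$
By Lemma~\ref{lem:isolated}, the series $G$ in \eqref{eq:G} is not rational. This is a contradiction.
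\end{proof}

\section{Proof of Theorem~\ref{thm:graph}}\label{sec:graph}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
By (i), the map $\varphi$ has an affine left inverse defined over $\Q$. Hence $V$ is closed and $\varphi:\C^g\to V$ is an isomorphism. Moreover, $\Lambda=\varphi^{-1}(\Z^d)$ is a nonempty subset of $\Q^g$ with bounded denominators. After rescaling the variables we may assume that $\Lambda$ is periodic. By (ii), $\varphi(\bfm)\in\N_0^d$ for all but finitely many $\bfm\in\Lambda$. So $V\cap\N_0^d$ is Zariski dense in $V$, and up to a Laurent polynomial
$$F_V=\sum_{\bfm\in\Lambda}\bfx^{\varphi(\bfm)}.$$
Let $e=\deg h$ and let $h_e$ be the leading form of $h$. Outside a bounded set we have $0\le\varphi_i\le h$, so $\deg\varphi_i\le e$ for all $i$. By (i) and (iii), $e$ is positive and even.

We first show that $F_V$ is irrational. Fix $R\in\N$. By (i), only finitely many nonzero vectors $\bfk$ satisfy $\Vert\varphi(\bfm+\bfk)-\varphi(\bfm)\Vert\le R$ for some $\bfm$ with $\bfm,\bfm+\bfk\in\Lambda$. For each such $\bfk$, the polynomial $h(\bfm+\bfk)-h(\bfm)$ is nonconstant in $\bfm$, because $h_e$ is definite. Since $\Lambda$ is Zariski dense in $\C^g$, there are infinitely many $\bfm\in\Lambda$ at which none of these polynomials takes a value in $\Z\cap[-R,R]$. For such $\bfm$, the point $\varphi(\bfm)$ is at distance greater than $R$ from every other integer point of $V$. So Lemma~\ref{lem:isolated} applies.

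If $e=2$, then $F_V$ is D-algebraic by Lemma~\ref{lem:theta}, applied to each coset of $\Z^g$ in $\Lambda$.

Conversely, suppose that $F_V$ is D-algebraic. For $\bfs\in\R^g$ put
$$\chi_\bfs(\bfv)=h_e(\bfs+\bfv)-h_e(\bfs)-\nabla h_e(\bfs)\cdot\bfv\in\cW_e.$$
Let $\mu>0$ be the minimum of $h_e$ on the unit sphere, attained at $\bfs_0$. The function $h_e(\bfs)-\mu|\bfs|^e$ is nonnegative and vanishes at $\bfs_0$, so $\nabla h_e(\bfs_0)=\mu e\,\bfs_0$. Bernoulli's inequality gives
$$h_e(\bfs_0+\bfv)\ge\mu\bigl(1+2\,\bfs_0\cdot\bfv+|\bfv|^2\bigr)^{e/2}\ge\mu+\mu e\,\bfs_0\cdot\bfv+\frac{\mu e}2|\bfv|^2.$$
Thus $\chi_{\bfs_0}(\bfv)\ge\mu|\bfv|^2$ for all $\bfv$. We also have $\chi_{\bfs_0}(\bfv)\ge\frac\mu2|\bfv|^e$ for large $|\bfv|$. Hence $\chi_{\bfs_0}\in\cP_e$. Since $\cP_e$ is open, $\chi_\bfs\in\cP_e$ for some $\bfs\in\Q^g$. The identity $\chi_{N\bfs}(\bfv)=N^e\chi_\bfs(\bfv/N)$ then gives $\bfb\in\Z^g$ with $\chi_\bfb\in\cP_e$.

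By (i), for each $t\in\N$ there is a real affine function $\lambda_t$ with
$$\lambda_t(\varphi(\bfm))=t^{2-e}\bigl(h(\bfm)-h(t\bfb)-\nabla h(t\bfb)\cdot(\bfm-t\bfb)\bigr).$$
The polynomials $t^{-2}\lambda_t(\varphi(t\bfb+t\bfv))$ lie in $\cW_e$ and converge to $\chi_\bfb$, which has rational coefficients. Proposition~\ref{prop:limit} with $p=1$ gives $h(\bfk)\le c\,(1+|\bfk|^2)$ on $\Lambda$. Since $h_e$ is positive definite, we conclude that $e=2$.
\end{proof}

\end{document}
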